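\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Quadratic iteration and Erd\H{o}s's shortest-path problem\\
for polynomial lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a monic polynomial $f$ of degree $n$ with no zeros outside the closed
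unit disk, consider the shortest path from the origin to the unit circle
along which $|f|\leq1$. Write $S(n)$ for the supremum of its length over
all such $f$. We give a short elementary proof of Pendyala's theorem that
\[
        c\sqrt{\log n}\leq S(n)\leq\pi n
\]
when $n$ is large. The lower bound comes from an explicit example, built by
iterating one quadratic polynomial, and rests on a product identity and the
Cauchy--Schwarz inequality. The upper bound comes from lifting a line
segment.
\end{abstract}

\section{Introduction}

Given points $a_1,\ldots,a_n$ of the closed unit disk $\overline\D$, write
\[
        f(z)=\prod_{j=1}^n(z-a_j),
        \qquad
        E_f=\{z\in\overline\D:|f(z)|\leq1\}.
\]
How far may one have to travel inside $E_f$ to get from $0$ to the unit
circle? This question of Erd\H{o}s appears in Hayman's list
\cite[Problem 4.22]{Hayman1974} and as Problem 1120 in \cite{Bloom}. The
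existence of a path is attributed in \cite{Hayman1974} to Clunie and
Netanyahu, and Erd\H{o}s expected the worst-case length to be unbounded.
Pendyala \cite{Pendyala2026} confirmed this by placing that length between
$c\sqrt{\log n}$ and $\pi n$. Our purpose is to give a simpler proof of
both bounds.

The only earlier proof we know is the one in \cite{Pendyala2026}. Its lower
bound has two stages, as do the constructions of lemniscates of small area
in \cite{Wagner1988,KLR2025}. First, a polynomial $G$ with $G(0)=0$ is
made to have positive real part on a prescribed maze, by means of Green
functions, Harnack chains, Beurling's projection theorem, the area theorem
and Faber polynomials. Second, a multiple of $\Re G$ is written as the
potential of a measure on the circle, and this measure is discretized by
analytic quadrature.

We keep the two stages, but replace each by a formula. For the first we take
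\begin{equation}\label{eq:G}
        p(z)=z+\frac{z(1-z)}{1-iN},
        \qquad
        G=\underbrace{p\circ\cdots\circ p}_{N^2\text{ times}},
\end{equation}
and show directly that a path from $0$ to $|z|=5$ on which $\Re G\leq1/100$
must turn about the origin through an angle of at least $N/2-O(1)$. No maze
is constructed and no potential theory is used. The computation is done in
the coordinate $z/(z-1)$, whose logarithm is, up to scale, the usual
approximate Fatou coordinate from the theory of parabolic implosion
\cite{Douady1994,Shishikura2000}. Spiralling near a perturbed parabolic
fixed point is familiar from that theory, but we need none of its results.
For the second stage we add a zero-free polynomial to its own reversal. This
is the device of Rubinstein \cite{Rubinstein1968} for putting all zeros on
the circle; it was used quantitatively by Komarov \cite{Komarov2018}.

For the upper bound we take two ideas from \cite{Pendyala2026}: the passage
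from $f$ to $g(z)=\prod_j(1-\overline{a_j}z)$, and the use of Crofton's
formula. That paper works on the curve $|g|=1$, of degree up to $2n$, and
recovers a factor $2$ by analyzing the curve as a graph and finding two
exits with Menger's theorem. We work on the curve $\Im g=0$. Its degree is
at most $n$, so one exit is enough.

The statement to be proved is as follows.

\begin{definition}
Let $S(n)$ be the supremum, over all $a_1,\ldots,a_n\in\overline\D$, of the
infimum of the lengths of the paths in $E_f$ from $0$ to $\partial\D$. An
empty infimum is $+\infty$.
\end{definition}

\begin{theorem}[Main theorem; Pendyala \cite{Pendyala2026}]\label{thm:main}
For some absolute constant $c>0$ and every sufficiently large $n$,
\[
        c\sqrt{\log n}\leq S(n)\leq\pi n.
\]
In particular, $S(n)$ tends to infinity.
\end{theorem}

\section{Preliminaries and conventions}

Paths are continuous, $\ell(\gamma)\in[0,\infty]$ is the length of
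$\gamma$, and $\Arg$ is the principal argument. All constants implied by
$O(\cdot)$ are absolute.

Crofton's formula \cite{Santalo1976} will be needed for a path $\gamma$
that is $C^1$ except at finitely many parameter values. It states that
\begin{equation}\label{eq:crofton}
        \ell(\gamma)=\frac12\int_0^\pi\!\int_\R
        \#\{t:\Re(e^{-i\theta}\gamma(t))=s\}\,ds\,d\theta,
\end{equation}
whether or not the two sides are finite. Indeed, the inner integral is the
total variation $\int|\Re(e^{-i\theta}\gamma'(t))|\,dt$, and
$\int_0^\pi|\Re(e^{-i\theta}v)|\,d\theta=2|v|$ for $v\in\C$.

\section{The quadratic iteration}\label{sec:iteration}

Fix an integer $N\geq12$, put $k=N^2$ and $\alpha=1-iN$, and let $p$ and
$G=p^{\circ k}$ be as in \eqref{eq:G}. Both polynomials fix $0$. The
M\"obius involution
\[
        \phi(z)=\frac z{z-1}
\]
maps the half-plane $H=\{\Re z<1/2\}$ onto the open unit disk $\D$. We have
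\[
        p(z)=\frac{z(\alpha-z+1)}\alpha,
        \qquad
        p(z)-1=\frac{(z-1)(\alpha-z)}\alpha,
\]
and therefore, for $z\in\overline H$,
\begin{equation}\label{eq:step}
        \phi(p(z))=\phi(z)(1+w),
        \qquad\text{where } w=\frac1{\alpha-z}.
\end{equation}
Here $\Re w=(1-\Re z)|w|^2>0$, so
\begin{equation}\label{eq:modulus}
        |1+w|^2=1+(3-2\Re z)|w|^2\geq1+2|w|^2.
\end{equation}

Write $z_j=p^{\circ j}(z)$ and $w_j=1/(\alpha-z_j)$, and let $\Omega$ be
the set of $z$ for which $z_0,\ldots,z_k$ all lie in $H$. Iterating
\eqref{eq:step} gives
\begin{equation}\label{eq:product}
        \phi(G(z))=\phi(z)\prod_{j=0}^{k-1}(1+w_j),
        \qquad z\in\Omega.
\end{equation}
Since $\Re w_j>0$, the function
\[
        \Theta(z)=\sum_{j=0}^{k-1}\Arg(1+w_j)
\]
is a continuous argument of this product on $\Omega$. It is the total
rotation of the orbit of $z$ in the coordinate $\phi$. The point of the
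construction is that orbits starting near $0$ rotate much more than orbits
starting far away.

\begin{lemma}[Two rates of rotation]\label{lem:rotation}
Let $z\in\Omega$. If $|z|=1/50$, then $\Theta(z)=N+O(1)$. If $|z|=5$, then
$\Theta(z)\leq N/2$.
\end{lemma}

\begin{proof}
Let $|z|=1/50$, so that $|\phi(z)|\leq1/49$. Whenever $|\phi(z_j)|\leq1/2$,
we have $|z_j|=|\phi(\phi(z_j))|\leq1$, and then \eqref{eq:modulus} gives
\[
        |1+w_j|^2\leq1+\frac5{(N-1)^2}\leq1+\frac6k\leq e^{6/k}.
\]
As $e^3/49<1/2$, it follows from \eqref{eq:step} by induction that
$|\phi(z_j)|\leq e^{3j/k}/49$ and $|z_j|\leq1$ for all $j\leq k$. Hence
\[
        w_j=\frac iN+O(N^{-2}),
        \qquad
        \Arg(1+w_j)=\frac1N+O(N^{-2}).
\]
Adding these $N^2$ terms gives $\Theta(z)=N+O(1)$.

Now let $|z|=5$. By \eqref{eq:modulus}, \eqref{eq:product} and
$|\phi(G(z))|<1$,
\[
        1+2\sum_{j<k}|w_j|^2
        \leq\prod_{j<k}|1+w_j|^2
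        \leq\frac1{|\phi(z)|^2}
        \leq\Bigl(\frac65\Bigr)^2<\frac32.
\]
Thus $\sum_{j<k}|w_j|^2\leq1/4$. Since $\Re w_j>0$, we have
$\Arg(1+w_j)\leq|w_j|$, and Cauchy--Schwarz gives
$\Theta(z)\leq\sqrt{k/4}=N/2$.
\end{proof}

\begin{lemma}[Forced winding]\label{lem:winding}
If $\gamma$ is a path from $0$ to the circle $|z|=5$ on which
$\Re G\leq1/100$, then
\[
        \ell(\gamma)\geq\frac N{100}-O(1).
\]
\end{lemma}

\begin{proof}
We first show that $\gamma\subset\Omega$. On $\partial H$ we have
$|\phi\circ p|\geq|\phi|=1$ by \eqref{eq:step} and \eqref{eq:modulus}, so
$p$ maps no point of $\partial H$ into $H$. Hence, if
$p^{\circ(j+1)}(\gamma)\subset H$, then the path $p^{\circ j}(\gamma)$,
which starts at $0$, misses $\partial H$ and lies in $H$ too. Since
$p^{\circ k}(\gamma)\subset H$ by hypothesis, downward induction on $j$
gives $\gamma\subset\Omega$.

Let $\sigma$ be the part of $\gamma$ from its last visit to $|z|=1/50$
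onward. On $\sigma$ we have $|z|\geq1/50$, and so
\[
        |\phi(G(z))|\geq|\phi(z)|\geq\frac1{51}.
\]
It follows that $\phi(G(z))\notin(-\infty,0]$ on $\sigma$: otherwise $G(z)$
would be real and nonnegative, hence in $[0,1/100]$, giving
$|\phi(G(z))|\leq1/99$. Also, $z-1$ stays in the left half-plane. Thus the
arguments of $\phi(G(z))$ and of $z-1$ each change by at most $2\pi$ along
$\sigma$. Writing $\Delta$ for the change along $\sigma$, we obtain from
\eqref{eq:product} and Lemma~\ref{lem:rotation} that
\[
        \Delta\arg z
        =\Delta\arg\phi(G(z))+\Delta\arg(z-1)-\Delta\Theta
        \geq\frac N2-O(1).
\]
Finally, $\ell(\sigma)\geq\frac1{50}\Delta\arg z$ because $|z|\geq1/50$ on
$\sigma$.
\end{proof}

\section{Reversal and completion of the lower bound}

It remains to turn $G$ into a monic polynomial with admissible zeros.

\begin{proposition}[Lower bound]\label{prop:lower}
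If $n$ is large enough, then $S(n)\geq\frac1{1000}\sqrt{\log n}$.
\end{proposition}

\begin{proof}
Take $N=\lfloor\sqrt{\log_2(n/5)}\rfloor$ in Section~\ref{sec:iteration}.
Then $G$ has degree $d=2^{N^2}\leq n/5$. Define
\[
        q(z)=1+11^{-d}G(10z),
        \qquad
        q^*(z)=z^d\,\overline{q(1/\overline z)},
        \qquad
        f(z)=q(z)+z^{n-d}q^*(z).
\]
Since $q(0)=1$, the polynomial $q^*$ is monic of degree $d$, and $f$ is
monic of degree $n$.

Iterating the inequality $1+|p(z)|\leq(1+|z|)^2$ gives
$1+|G(z)|\leq(1+|z|)^d$. Therefore $0<|q|<2$ on $\overline\D$. As
$|q^*|=|q|$ on $\partial\D$, the maximum principle for $q^*/q$ yields
\begin{equation}\label{eq:close}
        |f(z)-q(z)|\leq|z|^{n-d}|q(z)|,\qquad |z|\leq1.
\end{equation}
So $f$ has no zeros in $\D$. By the symmetry
$f(z)=z^n\overline{f(1/\overline z)}$ it has none in $|z|>1$ either, and
all its zeros lie on $\partial\D$.

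If $z\in E_f$ and $|z|\leq1/2$, then \eqref{eq:close} and $n-d\geq4d$ give
$\Re q(z)\leq1+2\cdot16^{-d}$. Since $d\geq2^{144}$, this implies
\[
        \Re G(10z)\leq2\Bigl(\frac{11}{16}\Bigr)^d\leq\frac1{100}.
\]
Now take any path in $E_f$ from $0$ to $\partial\D$, stop it when it first
reaches $|z|=1/2$, and dilate it by $10$. Lemma~\ref{lem:winding} applies
to the result, so
\[
        S(n)\geq\frac N{1000}-O(1)=\frac{\sqrt{\log_2n}}{1000}-O(1).
\]
Because $\log2<1$, this exceeds $\frac1{1000}\sqrt{\log n}$ for large $n$.
\end{proof}

\section{Path lifting and the linear upper bound}

\begin{proposition}[Upper bound]\label{prop:upper}
The inequality $S(n)\leq\pi n$ holds for all $n\geq1$.
\end{proposition}

\begin{proof}
Given $a_1,\ldots,a_n\in\overline\D$, put
$g(z)=\prod_{j=1}^n(1-\overline{a_j}z)$. Then $g(0)=1$ and $g$ has no zeros
in $\D$. Moreover $|f|\leq|g|$ on $\overline\D$, since there
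\[
        |1-\overline{a_j}z|^2-|z-a_j|^2=(1-|z|^2)(1-|a_j|^2)\geq0.
\]
If $g$ is constant, any radius lies in $E_f$. Suppose then that $g$ has
leading term $bz^m$, with $1\leq m\leq n$.

We follow a root of the equation $g(z)=1-t$ as $t$ goes from $0$ to $1$.
Cut $[0,1]$ at the finitely many $t$ for which $1-t$ is a critical value of
$g$. Inside each resulting interval the $m$ roots are analytic functions of
$t$. By continuity of the roots of a polynomial, these functions extend
continuously to the endpoints, and every root at an endpoint is the limit
of one of them. Starting with the root $0$ at $t=0$ and passing from each
interval to the next, we obtain a path $\gamma$, analytic except at
finitely many points, with
\[
        \gamma(0)=0,\qquad g(\gamma(t))=1-t.
\]
This equation shows that $\gamma$ is injective. It also shows that
$\gamma(1)$ is a zero of $g$, so $\gamma(1)\notin\D$. Stop $\gamma$ when it
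first meets $\partial\D$. Then $|f|\leq|g|\leq1$ on $\gamma$, so
$\gamma\subset E_f$.

On the line $\{e^{i\theta}(s+iy):y\in\R\}$, the function $\Im g$ is a real
polynomial in $y$ of degree at most $m$. Its coefficient of $y^m$ is
$\Im(bi^me^{im\theta})$, which is nonzero for all but finitely many
$\theta\in[0,\pi]$. Since $\Im g=0$ on $\gamma$, the integrand in
\eqref{eq:crofton} is at most $m$ for these $\theta$. It vanishes when
$|s|>1$. Hence
\[
        \ell(\gamma)\leq\frac12\cdot\pi\cdot2m\leq\pi n.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together give
Theorem~\ref{thm:main}, with $c=1/1000$. \qed

\begin{remark}
The order $\sqrt{\log n}$ has a simple origin in this proof: $k$ iterations
cost degree $2^k$ and force a number of turns of order $\sqrt k$. The
numerical constants were chosen for convenience, and we do not address the
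gap between the two bounds.
\end{remark}

\end{document}
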